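\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mpn}{\mathcal{P}_n}
\newcommand{\op}[1]{\operatorname{#1}}

\title{A counting proof of the $e$-positivity theorems for Stirling permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A19; Secondary 05E05}

\begin{document}

\begin{abstract}
The second-order Eulerian polynomials count Stirling permutations by descents, and Chen-Fu proved that their trivariate version is $e$-positive. Ma-Qi-Yeh-Yeh used context-free grammars to extend this result in two directions. We derive both extensions from one elementary count. Firstly, we prescribe the ascents, plateaux and descents of each letter, and show that the $k$-Stirling permutations obeying the prescription are equinumerous with the increasing plane trees of a given degree sequence. Secondly, we sum over the prescriptions. This gives the $e$-expansion of the multivariate $k$-th order Eulerian polynomials for all $n$ and $k$, and that of the enumerators by left ascent-plateaux, exterior up-down-pairs and right plateau-descents. Finally, we read off the set-valued equidistribution theorems of the same authors.

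\bigskip
\noindent{\sl Keywords}: Stirling permutations; Increasing plane trees; $e$-Positivity; Set-valued statistics
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Notation and preliminaries}
\hspace*{\parindent}

The second-order Eulerian polynomials first arose in asymptotic analysis~\cite{Carlitz65}, and Gessel-Stanley~\cite{Gessel78} identified them as the descent polynomials of Stirling permutations. Dumont~\cite{Dumont80} proved that ascents, plateaux and descents have a symmetric joint distribution; see also B\'ona~\cite{Bona08} and Haglund-Visontai~\cite{Haglund12}. Janson-Kuba-Panholzer~\cite{Janson11} extended the symmetry to $k$-Stirling permutations, and Chen-Fu~\cite{Chen22} strengthened Dumont's result to $e$-positivity.

Let $n,k\geqslant 1$, and put $[n]=\{1,\ldots,n\}$ and $J=\{0,1,\ldots,k\}$. A {\it $k$-Stirling permutation} of order $n$ is a word $\sigma=\sigma_1\cdots\sigma_{kn}$ with $k$ copies of each letter $v\in[n]$, in which no letter smaller than $v$ lies between two copies of $v$. These words form the set $\mq_n(k)$, and we write $\mq_n=\mq_n(2)$. Throughout, $\sigma_0=\sigma_{kn+1}=0$.

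An index $i\in\{0,\ldots,kn\}$ is an {\it ascent} if $\sigma_i<\sigma_{i+1}$, and a {\it descent} if $\sigma_i>\sigma_{i+1}$. It is a {\it $j$-plateau} if $\sigma_i=\sigma_{i+1}$ and $\sigma_i$ is the $j$-th copy of its letter. Their numbers are denoted by $\op{asc}(\sigma)$, $\op{des}(\sigma)$ and $\op{plat}_j(\sigma)$. The {\it multivariate $k$-th order Eulerian polynomials} are
$$C_n(x_0,\ldots,x_k)=\sum_{\sigma\in\mq_n(k)}x_0^{\op{asc}(\sigma)}x_1^{\op{plat}_1(\sigma)}\cdots x_{k-1}^{\op{plat}_{k-1}(\sigma)}x_k^{\op{des}(\sigma)}.$$
Our variable $x_0$ is called $x_{k+1}$ in~\cite{Ma23}. The elementary symmetric polynomials are
$$e_r=\sum_{E\subseteq J,\ \#E=r}\ \prod_{j\in E}x_j,$$
so that $e_0=1$ and $e_r=0$ for $r<0$. A polynomial is {\it $e$-positive} if it is a nonnegative combination of products of the $e_r$.

An {\it increasing plane tree} on $[n]$ is a tree rooted at $1$ in which every child is larger than its parent and the children of each vertex are linearly ordered. Let $\mpn$ be the set of these trees, and let $\deg_T(v)$ be the number of children of $v$ in $T$.

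\subsection{Motivation and the organization of the paper}
\hspace*{\parindent}

Ma-Qi-Yeh-Yeh~\cite{Ma23} proved two $e$-positivity theorems whose coefficients count increasing plane trees. One concerns $C_n$ (\cite[Theorem~28]{Ma23}; see also~\cite{Ma21}). The other concerns a trivariate polynomial $N_n$, recalled in Section~\ref{secN} (\cite[Theorem~22]{Ma23}). Theorem numbers for~\cite{Ma23} refer to its arXiv version of October 2022.

Their proofs are grammatical. For $C_n$, they label the permutations by a grammar, change the grammar, follow the shape of the expansion by induction, and label the trees by the new grammar. For $N_n$, they pass through ternary trees and Stirling permutation codes to a further grammar, and then apply the theorem of Chen-Fu. The sequel~\cite{Ma24} treats more statistics by means of the codes.

The shortest earlier route known to us can be assembled from the literature in three steps:
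\begin{enumerate}
\item[$(i)$] Gessel's depth-first bijection turns $k$-Stirling permutations into $(k+1)$-ary increasing trees~\cite[Theorem~1]{Janson11};
\item[$(ii)$] the statistics are carried through this bijection to the vacant positions of the tree, as in~\cite[Theorem~2]{Janson11} and Kuba-Varvak~\cite[Section~3]{Kuba21};
\item[$(iii)$] a sum over the positions of the children produces elementary symmetric functions, as in P\'etr\'eolle-Sokal-Zhu~\cite[Section~12.2]{PSZ23}; see also~\cite{PS21}.
\end{enumerate}
For a related approach to ascents, descents and plateaux by a differential equation, see Elizalde~\cite[Theorem~4.7]{Elizalde21}. Each of these routes places an auxiliary structure between the words and the plane trees, which suggests the following problem.

\begin{problem}\label{problem}
Obtain both expansions by counting the words directly, without grammars, generating functions or $(k+1)$-ary trees.
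\end{problem}

Our solution is to fix the contribution of every letter before counting. The words and the plane trees then count the same lists. Steps $(i)$ and $(ii)$ are no longer needed, since inserting a largest letter visibly destroys one gap of the word and leaves the others alone.

The ingredients are not new. Insertion of the largest letter goes back to~\cite{Gessel78}, and attaching statistics to letters is the idea of~\cite{Haglund12}. The sets $E_v$ below are the local types of~\cite{Kuba21} in another notation, and for $k=2$ our lists are the codes of~\cite{Ma23}. The final summation is the idea of step $(iii)$. Our contribution is the shorter argument, which is self-contained and proves all the theorems below from one count.

Section~\ref{secGap} contains that count. The two expansions follow in Sections~\ref{secC} and~\ref{secN}, the first without the hypothesis $k\geqslant n-2$ made in~\cite{Ma23}. In Section~\ref{secSet}, we recover the equidistribution results~\cite[Theorems~13--16]{Ma23}.

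\section{Problem~\ref{problem} and the gaps of a Stirling permutation}\label{secGap}

\begin{definition}
A gap of $\sigma\in\mq_n(k)$ is the space between $\sigma_i$ and $\sigma_{i+1}$, where $0\leqslant i\leqslant kn$. Its name is $(v,j)$, where $v=\max(\sigma_i,\sigma_{i+1})$ and $j$ is the number of copies of $v$ to the left of the gap. For $v\in[n]$, put
$$E_v(\sigma)=\{j\in J\mid \text{$\sigma$ has a gap named $(v,j)$}\}.$$
\end{definition}

No smaller letter lies between two copies of $v$. Hence the larger entry of an ascent is a first copy, and the larger entry of a descent is a last copy. So a gap named $(v,j)$ is an ascent if $j=0$, a $j$-plateau if $0<j<k$, and a descent if $j=k$. It lies just before the first $v$ if $j=0$, and just after the $j$-th $v$ otherwise. In particular, different gaps have different names, and
\begin{equation}\label{weight}
C_n(x_0,\ldots,x_k)=\sum_{\sigma\in\mq_n(k)}\ \prod_{v=1}^n\ \prod_{j\in E_v(\sigma)}x_j.
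\end{equation}

Everything else in this paper follows from the next result.

\begin{theorem}\label{count}
Let $E_1,\ldots,E_n\subseteq J$ and $d_v=k+1-\#E_v$. Then
$$\#\{\sigma\in\mq_n(k)\mid E_v(\sigma)=E_v\text{ for all }v\}=\#\{T\in\mpn\mid \deg_T(v)=d_v\text{ for all }v\}.$$
\end{theorem}

\begin{proof}
Call a list $g_2,\ldots,g_n$ of distinct pairs {\it admissible} if the first coordinate of $g_v$ lies in $[v-1]$ for every $v$.

The copies of the largest letter of a Stirling permutation are adjacent. So the elements of $\mq_n(k)$ are obtained, once each, from the word $1\cdots1$ by inserting the blocks $v\cdots v$ of length $k$ into arbitrary gaps, for $v=2,\ldots,n$ in turn. The initial gaps are $(1,0),\ldots,(1,k)$. Inserting the block of $v$ destroys one gap $g_v$, creates the gaps $(v,0),\ldots,(v,k)$, and changes no other name. Thus the words correspond to the admissible lists of pairs from $[n]\times J$, and the gaps of a word are the pairs missing from its list. The left side therefore counts the admissible orderings of the set
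$$S=\{(u,j)\mid u\in[n],\ j\in J\setminus E_u\}.$$

For a tree, write $g_v=(u,i)$ when $v$ is the $i$-th child of $u$. Any choice of smaller parents for $2,\ldots,n$ gives a tree rooted at $1$. So the right side counts the admissible orderings of the set
$$S'=\{(u,i)\mid u\in[n],\ 1\leqslant i\leqslant d_u\}.$$

Both $S$ and $S'$ have $d_u$ pairs with first coordinate $u$. Admissibility depends only on first coordinates, so the two counts agree.
\end{proof}

\begin{example}
Take $k=2$, $E_1=\{2\}$, $E_3=\{0,2\}$ and $E_2=E_4=J$. Then $S=\{(1,0),(1,1),(3,1)\}$, and an ordering of $S$ is admissible exactly when $(3,1)$ comes last. The two resulting words are $22134431$ and $34431221$. In the two trees with degrees $(2,0,1,0)$, the root has the children $2$ and $3$ in either order, and $4$ is the child of $3$.
\end{example}

\begin{corollary}\label{sum}
Give each $E\subseteq J$ a weight $w(E)$ in a commutative ring, and let $W(d)$ be the total weight of the subsets of size $k+1-d$. Then
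$$\sum_{\sigma\in\mq_n(k)}\prod_{v=1}^n w(E_v(\sigma))=\sum_{T\in\mpn}\prod_{v=1}^n W(\deg_T(v)).$$
\end{corollary}

\begin{proof}
Multiply the identity of Theorem~\ref{count} by $w(E_1)\cdots w(E_n)$ and sum over all $E_1,\ldots,E_n$. On the right, a tree $T$ occurs once for each choice of sets with $\#E_v=k+1-\deg_T(v)$, and these choices are independent.
\end{proof}

\section{The $e$-positivity of the polynomials $C_n$}\label{secC}

Let $\gamma(n;i_1,\ldots,i_n)$ be the number of trees in $\mpn$ that have all degrees at most $k+1$ and have $i_j$ vertices of degree $j-1$ for each $j\in[n]$.

\begin{theorem}\label{thmC}
For all $n,k\geqslant1$, we have
$$C_n(x_0,\ldots,x_k)=\sum_{T\in\mpn}\prod_{v=1}^n e_{k+1-\deg_T(v)}=\sum\gamma(n;i_1,\ldots,i_n)\,e_{k+1}^{i_1}e_k^{i_2}\cdots e_{k-n+2}^{i_n},$$
where the last sum is over nonnegative integers with $i_1+\cdots+i_n=n$. For $n\geqslant2$, every nonzero term has $1\leqslant i_1\leqslant n-1$ and $i_n\in\{0,1\}$, and $i_n=1$ forces $i_1=n-1$.
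\end{theorem}

\begin{proof}
Apply Corollary~\ref{sum} to~\eqref{weight} with $w(E)=\prod_{j\in E}x_j$, for which $W(d)=e_{k+1-d}$. Then collect the trees by their numbers of vertices of each degree. For the last assertion, a tree with $n\geqslant2$ vertices has a leaf and its root is not a leaf. A vertex of degree $n-1$ must be the root, and then all other vertices are leaves.
\end{proof}

For $k\geqslant n-2$ this is~\cite[Theorem~28]{Ma23}, and for $k=2$ it is the theorem of Chen-Fu~\cite{Chen22}.

\section{The $e$-positivity of the polynomials $N_n$}\label{secN}

From now on $k=2$ and $J=\{0,1,2\}$. For $\sigma\in\mq_n$, put $A_j=\{v\mid j\in E_v(\sigma)\}$. Thus $v\in A_0$ when the first $v$ follows a smaller entry, $v\in A_1$ when the two copies of $v$ are adjacent, and $v\in A_2$ when the second $v$ precedes a smaller entry. These are the sets $\op{Asc}$, $\op{Plat}$ and $\op{Des}$ of~\cite{Ma23}. The sets of {\it left ascent-plateaux}, {\it exterior up-down-pairs} and {\it right plateau-descents} are
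\begin{align*}
\op{Lap}&=\{\sigma_i\mid\sigma_{i-1}<\sigma_i=\sigma_{i+1}\}=A_0\cap A_1,\\
\op{Eud}&=\{\sigma_i\mid\sigma_{i-1}<\sigma_i=\sigma_j>\sigma_{j+1},\ i<j\}=A_0\cap A_2,\\
\op{Rpd}&=\{\sigma_i\mid\sigma_{i-1}=\sigma_i>\sigma_{i+1}\}=A_1\cap A_2.
\end{align*}
Denote their sizes by $\op{lap}(\sigma)$, $\op{eud}(\sigma)$ and $\op{rpd}(\sigma)$, and let
$$N_n(x,y,z)=\sum_{\sigma\in\mq_n}x^{\op{lap}(\sigma)}y^{\op{eud}(\sigma)}z^{\op{rpd}(\sigma)}.$$
Let $\gamma_{n,i,j,\ell}$ count the trees in $\mpn$ with all degrees at most $3$ that have $\ell$ leaves, $j$ vertices of degree one and $i$ vertices of degree two.

\begin{theorem}\label{thmN}
For all $n\geqslant1$, we have
$$N_n(x,y,z)=\sum_{i+2j+3\ell=2n+1}3^i\gamma_{n,i,j,\ell}\,(x+y+z)^j(xyz)^\ell.$$
\end{theorem}

\begin{proof}
In Corollary~\ref{sum}, give $\{0,1\}$, $\{0,2\}$, $\{1,2\}$ and $J$ the weights $x$, $y$, $z$ and $xyz$, and give every other subset the weight $1$. The left side is $N_n(x,y,z)$. On the right,
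$$W(0)=xyz,\qquad W(1)=x+y+z,\qquad W(2)=3,\qquad W(3)=1,$$
and $W(d)=0$ for $d>3$. Each contributing tree satisfies
$$i+2j+3\ell=\sum_{v=1}^n(3-\deg_T(v))=3n-(n-1)=2n+1.\qedhere$$
\end{proof}

\begin{example}
The set $\mathcal{P}_4$ consists of one path, eight trees with a vertex of degree two, and six stars. Hence
\begin{align*}
C_4&=e_{k+1}e_k^3+8e_{k+1}^2e_ke_{k-1}+6e_{k+1}^3e_{k-2},\\
N_4&=xyz(x+y+z)^3+24(xyz)^2(x+y+z)+6(xyz)^3.
\end{align*}
\end{example}

\section{Equidistributed set-valued statistics}\label{secSet}

Six further statistics of~\cite{Ma23} are the differences of the sets $A_j$:
\begin{align*}
\op{Dasc}&=\{\sigma_i\mid\sigma_{i-1}<\sigma_i<\sigma_{i+1}\}=A_0\setminus A_1,\\
\op{Dplat}&=\{\sigma_i\mid\sigma_{i-1}>\sigma_i=\sigma_{i+1}\}=A_1\setminus A_0,\\
\op{Pasc}&=\{\sigma_i\mid\sigma_{i-1}=\sigma_i<\sigma_{i+1}\}=A_1\setminus A_2,\\
\op{Ddes}&=\{\sigma_i\mid\sigma_{i-1}>\sigma_i>\sigma_{i+1}\}=A_2\setminus A_1,\\
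\op{Uu}&=\{\sigma_i\mid\sigma_{i-1}<\sigma_i=\sigma_j<\sigma_{j+1},\ i<j\}=A_0\setminus A_2,\\
\op{Dd}&=\{\sigma_i\mid\sigma_{i-1}>\sigma_i=\sigma_j>\sigma_{j+1},\ i<j\}=A_2\setminus A_0.
\end{align*}
Indeed, the entry before the first $v$ and the entry after the second $v$ differ from $v$, and all entries between the two copies exceed $v$. A tuple of statistics is {\it symmetric} if rearranging it does not change its joint distribution.

\begin{theorem}
The following statements hold on $\mq_n$.
\begin{enumerate}
\item[$(i)$] The pairs $(\op{Asc},\op{Dasc})$, $(\op{Plat},\op{Dplat})$, $(\op{Des},\op{Ddes})$, $(\op{Asc},\op{Uu})$, $(\op{Plat},\op{Pasc})$ and $(\op{Des},\op{Dd})$ are equidistributed.
\item[$(ii)$] The pairs $(\op{Asc},\op{Lap})$, $(\op{Plat},\op{Lap})$, $(\op{Des},\op{Rpd})$, $(\op{Asc},\op{Eud})$, $(\op{Plat},\op{Rpd})$ and $(\op{Des},\op{Eud})$ are equidistributed.
\item[$(iii)$] The triples $(\op{Asc},\op{Plat},\op{Des})$ and $(\op{Lap},\op{Rpd},\op{Eud})$ are symmetric.
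\item[$(iv)$] Any two of the six differences above form a symmetric pair. The triples $(\op{Dasc},\op{Pasc},\op{Dd})$ and $(\op{Ddes},\op{Dplat},\op{Uu})$ are symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
The count in Theorem~\ref{count} depends only on the sizes of the sets $E_v$. So the distribution of $(E_1(\sigma),\ldots,E_n(\sigma))$ is unchanged when a size-preserving permutation of the subsets of $J$ is applied to every entry.

Using the permutations induced by those of $J$, we see that $(A_0,A_1,A_2)$ is symmetric. This gives $(iii)$. It also gives $(i)$ and $(ii)$, which list the pairs $(A_a,A_a\setminus A_b)$ and $(A_a,A_a\cap A_b)$ for $a\neq b$.

For $(iv)$, let $D_{a,b}$ be the set of $v$ for which $E_v(\sigma)$ is $\{a\}$ or $J\setminus\{b\}$. Then $D_{a,b}=A_a\setminus A_b$ for $a\neq b$. The subsets of size one and those of size two may be permuted independently. Hence the arrays $(D_{a,b})_{a,b\in J}$ and $(D_{\alpha(a),\beta(b)})_{a,b\in J}$ are equidistributed for all permutations $\alpha,\beta$ of $J$. To exchange $D_{a,b}$ and $D_{a',b'}$, let $\alpha$ exchange $a,a'$ and let $\beta$ exchange $b,b'$. The two triples are $(D_{0,1},D_{1,2},D_{2,0})$ and $(D_{2,1},D_{1,0},D_{0,2})$. In each, the first indices are distinct and so are the second indices, so every rearrangement comes from some $\alpha$ and $\beta$.
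\end{proof}

\end{document}
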